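\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{HypA}{Hypothesis H1}
\newtheorem*{HypB}{Hypothesis H2}
\newtheorem*{HypC}{Hypothesis H3}
\numberwithin{equation}{section}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Stability of a quantum oscillator coupled to a ghost]
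{Stability of the Quantum Harmonic Oscillator Coupled to a Ghost by Non-integrable Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the operator
\[
H=\tfrac12(-\partial_1^2+\omega_1^2x_1^2)-\tfrac12(-\partial_2^2+\omega_2^2x_2^2)+V(x_1,x_2),
\]
which couples a harmonic oscillator to an oscillator of negative energy, is stable for almost every $\omega_2$. Its spectrum is dense pure point, its eigenfunctions are Schwartz functions, and all moments of a Schwartz state remain bounded for all time. The potential $V$ is bounded and of arbitrary size. It is either of short range or has derivatives that decay like those of a symbol, and no second integral of motion is assumed. The same conclusions hold for the interacting Pais--Uhlenbeck oscillator, and for fixed frequencies of Roth type and almost every coupling constant when $V\ge0$ is of short range. The main step is a deterministic construction of barriers in Fock space, at every energy, from the decay of the discrete differences of the matrix of $V$.
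\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the Main Results}
We study the long time behaviour of the equation $\mi\partial_t\psi=H\psi$ in $L^2(\R^2)$, where
\begin{equation}\label{H}
H=\tfrac12(p_1^2+\omega_1^2x_1^2)-\tfrac12(p_2^2+\omega_2^2x_2^2)+V(x),\qquad p_j=-\mi\partial_j,\quad\omega_1,\omega_2>0,
\end{equation}
and $V$ is real, smooth and bounded. The second oscillator has negative energy and is called a \emph{ghost}. The operator $H$ is self-adjoint on the domain of its free part. Conservation of energy does not confine the motion, because the two oscillators can together gain arbitrarily many quanta at no cost. The question is whether they do.

Write $\jb x=(1+|x|^2)^{1/2}$. We say that $V$ is of \emph{short range} if, for some $\beta\in(0,1)$,
\begin{equation}\label{SR}
|\partial^\alpha V(x)|\le C_\alpha\jb x^{-1-\beta}\qquad\text{for all }\alpha.
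\end{equation}
We say that $V$ is \emph{admissible} if it is the sum of a short range potential and finitely many terms $U(\ell(x),\ell'(x))$, where $\ell,\ell'$ are independent linear forms and
\begin{equation}\label{symbol}
|\partial_y^i\partial_z^jU(y,z)|\le C_{ij}\jb y^{-i}\jb z^{-j}\qquad\text{for all }i,j\ge0.
\end{equation}
The function $U$ and the forms may change from term to term. No smallness is required.

For $s\ge0$ let $\mathcal H^s$ be the domain of $(-\Delta+|x|^2)^{s/2}$. We call $H$ \emph{stable with exponent $\Lambda\ge1$} if the following two properties hold.
\begin{itemize}
\item[(i)] $L^2(\R^2)$ has an orthonormal basis of eigenfunctions of $H$. Every eigenfunction is a Schwartz function, and the eigenvalues are dense in $\R$.
\item[(ii)] For all $s\ge0$ and $s'>\Lambda s$ there is $C>0$ such that
\[
\sup_{t\in\R}\|\me^{-\mi tH}\psi\|_{\mathcal H^s}\le C\|\psi\|_{\mathcal H^{s'}},\qquad\forall~\psi\in\mathcal H^{s'}.
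\]
\end{itemize}

\begin{Theorem}\label{Main}
Let $V$ be admissible and $\omega_1>0$. For Lebesgue almost every $\omega_2>0$, the operator \eqref{H} is stable with exponent $1$.
\end{Theorem}

\begin{Remark}
Admissible potentials form an algebra. It contains all real Schwartz functions, all $V$ with $|\partial^\alpha V|\le C_\alpha\jb x^{-|\alpha|}$, and potentials such as $\tanh(x_1+x_2)$ or $\me^{-(x_1-x_2)^2}$ which do not tend to zero. It also contains the potential of \cite{DMV,EP}, since
\[
\big((x_1^2-x_2^2-1)^2+4x_1^2\big)^{-1/2}=\jb{x_1-x_2}^{-1}\jb{x_1+x_2}^{-1}.
\]
\end{Remark}

One may instead prescribe the frequencies and vary the coupling. A number $\xi$ is of \emph{Roth type} if $\dist(q\xi,\Z)\ge c_\varepsilon q^{-1-\varepsilon}$ for all $\varepsilon>0$ and all integers $q\ge1$. Almost every real number is of Roth type, and so is every quadratic irrational.

\begin{Theorem}\label{Coupling}
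Let $\omega_2/\omega_1$ be of Roth type, and let $V_0\ge0$, $V_0\not\equiv0$, satisfy \eqref{SR}. For almost every $\lambda\in\R$, the operator \eqref{H} with $V=\lambda V_0$ is stable with exponent $20/\beta$.
\end{Theorem}

In particular there is no quantum runaway.

\begin{Corollary}\label{Moments}
Let $H$ be one of the stable operators above and let $\psi\ne0$ be a Schwartz function. Then $t\mapsto\me^{-\mi tH}\psi$ is almost periodic in every $\mathcal H^s$, so all moments of $x$ and $p$ are bounded in time. The survival probability $|\jb{\psi,\me^{-\mi tH}\psi}|^2$ has a positive time average.
\end{Corollary}

The proof also applies to the Pais--Uhlenbeck oscillator \cite{PU}. Its Lagrangian is $\frac12[\ddot q^2-(\omega_1^2+\omega_2^2)\dot q^2+\omega_1^2\omega_2^2q^2]-U(q)$, and its Ostrogradsky Hamiltonian on $L^2(\R^2_{q,v})$ is
\[
H_{\rm PU}=vp_q+\tfrac12p_v^2+\tfrac12(\omega_1^2+\omega_2^2)v^2-\tfrac12\omega_1^2\omega_2^2q^2+U(q).
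\]

\begin{Theorem}\label{PUThm}
Let $U$ be real with $|U^{(j)}(q)|\le C_j\jb q^{-j}$ for all $j\ge0$, and let $\omega_1>0$. For almost every $\omega_2\in(0,\omega_1)$, the operator $H_{\rm PU}$ is stable with exponent $1$.
\end{Theorem}

\begin{Remark}
Some frequencies must be excluded in Theorem \ref{Main}, however small $V$ is. Take $\omega_1=\omega_2=1$ and $V=U(x_1+x_2)$ with $U(u)=\lambda\me^{-u^2}$, $\lambda\ne0$. This model is solvable in the same way as that of \cite{RS}. For $u=x_1+x_2$ and $v=x_1-x_2$ the Heisenberg equations are $\ddot u+u=0$ and $\ddot v+v=-2U'(u)$, and $u$ commutes with $\dot u=p_1-p_2$. Hence
\[
v(2\pi j)=v+2jF(u,\dot u),\qquad F(a,b)=\int_0^{2\pi}U'(a\cos t+b\sin t)\sin t\,\md t.
\]
The function $F$ is real analytic and not identically zero, so $F(u,\dot u)$ is injective. Thus the second moment of every nonzero Schwartz state grows like $t^2$ along $t=2\pi j$.
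\end{Remark}

\subsection{Discussions}
Ghosts occur in every nondegenerate theory with higher time derivatives, and \eqref{H} is the standard model for them; see the review \cite{Smi}. It was long expected that any interaction makes the system run away. For the classical system, Pagani, Tecchiolli and Zerbini \cite{PTZ} proved stability near the equilibrium. Deffayet, Mukohyama and Vikman \cite{DMV}, and then the same authors with Held \cite{DHMV}, found integrable potentials for which all orbits are bounded.

The quantum stability results known to us also rest on integrability. Ewasiuk and Profumo \cite{EP} bound the second moments for the potential of \cite{DMV} at $\omega_1=\omega_2$. Deffayet, Fathe Jalali, Held, Mukohyama and Vikman \cite{DFHMV1,DFHMV2} obtain pure point spectrum for integrable polynomial potentials. In each case one uses a second operator that commutes with $H$ and confines the motion.

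Without such an operator the evidence has been numerical or semiclassical \cite{GSTZ,MN}, and Maiezza and Nesti \cite{MN} record quantum stability of non-integrable ghost systems as an open problem. Their first test case is
\[
V=\tfrac\lambda2x_1^2x_2^2\me^{-|x|^2},\qquad(\omega_1,\omega_2)=(1,\sqrt2),
\]
for which their finite time simulations show a survival probability that does not decay. Theorem \ref{Coupling} proves this for all time and almost every $\lambda$, and Theorem \ref{Main} answers the question for all admissible potentials and almost all frequencies. We do not treat unbounded potentials, more than two oscillators, or non-decaying oscillations such as $\sin^4(x_1+x_2)$ from \cite{Pav}.

Let us explain the mechanism informally. In the Hermite basis, $H$ is a multiple of $\nu\cdot n+P$ on $\N^2$, up to a constant. The energy shell $\nu\cdot n\approx E$ is an infinite strip. At distance $R$ from the origin, $P$ connects sites up to $\sqrt R$ apart. To stop the motion we need a piece of the strip, of length $W$ slightly larger than $\sqrt R$, that a solution cannot cross. The level spacing there is about $1/W$, whereas $P$ may be of size one.

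The small quantity is the discrete difference
\[
\Delta_jP(n,m)=P(n+e_j,m+e_j)-P(n,m),
\]
which is of size $1/R$. On our piece, $P$ is therefore a convolution up to entries of size $W/R$. A convolution can be removed exactly, as in the Maryland model \cite{GFP}. The entries that remain are at the critical size $1/W$. We gain a further power of $R$ from the curvature of the level sets of $\ell$ on the invariant tori of the free motion. Second differences then show that, for every $E$, some piece contains no resonant site.

Difference estimates for matrices in the Hermite basis are due to Chodosh \cite{Cho}. Liang and Wang \cite{LW} derived them from the ladder operators for a potential with $V$ and $xV'$ bounded, and used them to control the small divisors of a driven oscillator. We use their ladder computation in \eqref{ladder2}. The passage from barriers to localization follows the scheme of \cite{vDK}, with an estimate of Wegner type \cite{Weg} and the counting of eigenfunctions from \cite{dRJLS}. The idea of averaging over a parameter to perturb dense point spectra at large coupling goes back to Howland \cite{How}.

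If the ghost is replaced by a classical drive, one obtains the Floquet problem of Enss and Veseli\'c \cite{EV}. It was solved for small potentials in \cite{Wan,GT,LW}. Those results use the smallness and the exact translation invariance in the Fourier index of time. Neither is available for \eqref{H}.

Section 2 states an abstract localization theorem. Section 3 checks its hypotheses and deduces the results above. Section 4 proves the abstract theorem. The appendices contain an oscillatory integral estimate and three technical lemmas.

\section{Localization theorem}
\subsection{Setting}
Let $\N=\{0,1,2,\dots\}$ and $|k|=|k_1|+|k_2|$ for $k\in\Z^2$. Let $\ell^2_s$ be the space of sequences on $\N^2$ with $\|\psi\|_s^2=\sum\jb n^s|\psi(n)|^2<\infty$. Fix $\tau\in(0,1)$ and put
\[
\nu=(\tau,\tau-1),\qquad A=\diag(\nu\cdot n),\qquad K=A+P,
\]
where $P$ is a bounded hermitian matrix. Note that $\nu\cdot n=\tau|n|-n_2$ on $\N^2$. For an interval $I$, let $\Pi_I$ be the projection on the sites with $|n|\in I$, and let $K_I$ be the compression of $K$ to its range.

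\smallskip\noindent\textbf{Asymptotic notation.} Let $R$ be a large parameter. We write $X\preceq Y$ if $|X|\le C_\varepsilon R^\varepsilon Y$ for every $\varepsilon>0$. A quantity is \emph{negligible} if it is $O(R^{-M})$ for every $M$. Constants never depend on $R$, on lattice sites, on the energy or on the solution under consideration.

\subsection{Hypotheses}
\begin{HypA}[frequency]
For every $\varepsilon>0$ we have $|\nu\cdot k|\ge c_\varepsilon|k|^{-1-\varepsilon}$ for all $k\in\Z^2\setminus\{0\}$.
\end{HypA}
The numbers $\nu\cdot k$ with $|k|\le N$ are then $c_\varepsilon(2N)^{-1-\varepsilon}$-separated. Consequently
\begin{equation}\label{divsum}
\sum_{0<|k|\le N}|\nu\cdot k|^{-1}\le C_\varepsilon N^{1+\varepsilon}\qquad\text{for every }\varepsilon>0.
\end{equation}

\begin{HypB}[perturbation]
For every $M$ and all $n,m\in\N^2$,
\begin{equation}\label{range}
|P(n,m)|\le C_M\Big(1+\frac{|n-m|}{\sqrt{1+|n|+|m|}}\Big)^{-M}.
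\end{equation}
Moreover there are $0<c_0<\frac12\min\{\tau,1-\tau\}$ and $0<\delta<\frac14$ with the following property. Put $w(k)=\jb{k_1}^{-\delta}+\jb{k_2}^{-\delta}$. If $R=|n|$ is large, $|\nu\cdot n|\le c_0R$ and $k=n-m$ satisfies $|k|\le R^{2/3}$, then for $i,j\in\{1,2\}$
\begin{equation}\label{diff}
P(n,m)\preceq\frac{w(k)}{\jb k},\qquad\Delta_jP(n,m)\preceq\frac{w(k)}R,\qquad\Delta_i\Delta_jP(n,n)\preceq R^{-3/2-\delta}.
\end{equation}
\end{HypB}

\begin{HypC}[separation with exponent $\Lambda>1$]
For all large integers $R_2$ and all integers $R_1,R_3$ with
\begin{equation}\label{triples}
1\le R_1\le R_2^{1/\Lambda},\qquad R_2\le R_3\le R_2^{3/2},
\end{equation}
the spectra of $K_{[0,R_1]}$ and $K_{[R_2,R_3]}$ are at distance at least $R_2^{-10}$.
\end{HypC}

\subsection{The localization theorem}
\begin{Theorem}\label{Abstract}
Assume H1, H2 and H3. Then $K$ has pure point spectrum, its spectrum is $\R$, and every eigenvector belongs to all $\ell^2_s$. Furthermore
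\[
\sup_{t\in\R}\|\me^{-\mi tK}\|_{\ell^2_{s'}\to\ell^2_s}<\infty\qquad\text{for all }s\ge0,\ s'>\Lambda s.
\]
\end{Theorem}

\section{Application to the ghost oscillator}
To treat \eqref{H} and $H_{\rm PU}$ together, we replace $V(x)$ in \eqref{H} by $V(\mu x)$. Here either $\mu=1$, or $\omega_2<\omega_1$ and $\mu=(\omega_1^2-\omega_2^2)^{-1/2}$. Rescale $x_j$ by $\sqrt{\omega_j}$ and expand in the Hermite basis $(h_n)_{n\in\N^2}$. This identifies $\mathcal H^s$ with $\ell^2_s$ and gives
\[
H=(\omega_1+\omega_2)K+\tfrac12(\omega_1-\omega_2),\qquad\tau=\frac{\omega_1}{\omega_1+\omega_2},\qquad P(n,m)=\widetilde V(n,m),
\]
where we write $F(n,m)=\jb{h_n,Fh_m}$ for a function $F$, and
\[
\widetilde V(x)=(\omega_1+\omega_2)^{-1}V\big(\mu x_1/\sqrt{\omega_1},\,\mu x_2/\sqrt{\omega_2}\big).
\]
Hypothesis H1 holds when $\omega_2/\omega_1$ is of Roth type. We also assume that each linear form $l_1x_1+l_2x_2$ occurring in $V$ satisfies
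\begin{equation}\label{nondeg}
|l_1|\omega_2\ne|l_2|\omega_1.
\end{equation}
This excludes finitely many $\omega_2$, and none if $V$ is of short range.

\subsection{Verification of the matrix estimates}
For $r=(r_1,r_2)$ and $k\in\Z^2$ define
\[
\widehat F(r,k)=\frac1{(2\pi)^2}\int_{\T^2}F(r_1\cos\theta_1,r_2\cos\theta_2)\me^{-\mi k\cdot\theta}\,\md\theta.
\]
The next lemma is proved in Appendix \ref{AppA}.

\begin{Lemma}\label{Classical}
Let $V$ be admissible and assume \eqref{nondeg}. There are $c_1>0$ and $\delta\in(0,\frac14)$ such that, whenever $|r_1^2/2-(1-\tau)R|+|r_2^2/2-\tau R|\le c_1R$ and $|k|\le R$,
\begin{alignat}{2}
\widehat{\partial^\alpha\widetilde V}(r,k)&\preceq R^{-1/2}w(k)&\qquad&\text{if }|\alpha|\ge1,\label{C1}\\
\widehat{\partial^\alpha\widetilde V}(r,k)&\preceq R^{-1/2-\delta}\jb k&&\text{if }|\alpha|\ge2.\label{C2}
\end{alignat}
If $V$ is of short range, then $|\widehat{\partial^\alpha\widetilde V}(r,k)|\le C_\alpha R^{-(1+\beta)/2}$ for all $\alpha$.
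\end{Lemma}

\begin{Lemma}\label{VerH2}
Under the same assumptions $P$ satisfies H2. If $V$ is of short range, then also $|P(n,m)|\le CR^{-(1+\beta)/2}$ for $n,m$ as in \eqref{diff}.
\end{Lemma}
\begin{proof}
Let $a_j=(x_j+\partial_j)/\sqrt2$. Then $a_jh_n=\sqrt{n_j}\,h_{n-e_j}$, $a_j^*h_n=\sqrt{n_j+1}\,h_{n+e_j}$ and $[a_j,F]=-[a_j^*,F]=\partial_jF/\sqrt2$. Taking matrix elements of $[a_j^*a_j,F]$ and of $a_jFa_j^*$ we get
\begin{align}
(n_j-m_j)F(n,m)&=\sqrt{\tfrac{n_j}2}\,(\partial_jF)(n-e_j,m)-\sqrt{\tfrac{m_j}2}\,(\partial_jF)(n,m-e_j),\label{ladder1}\\
\Delta_jF(n,m)&=\Big(\sqrt{\tfrac{m_j+1}{n_j+1}}-1\Big)F(n,m)+\frac{(\partial_jF)(n,m+e_j)}{\sqrt{2n_j+2}}.\label{ladder2}
\end{align}
All derivatives of $\widetilde V$ are bounded, so iterating \eqref{ladder1} gives \eqref{range}.

Choose $c_0$ much smaller than $c_1$. If $|n|=R$ and $|\nu\cdot n|\le c_0R$, then $|n_1-(1-\tau)R|=|n_2-\tau R|\le c_0R$. Lemma \ref{Quantum}, with $c=c_0$, transfers the bounds of Lemma \ref{Classical} to matrix elements. This proves the last assertion. It also shows, for $n,m$ as in \eqref{diff} or within a bounded distance of such sites, that
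\begin{equation}\label{force}
(\partial_j\widetilde V)(n,m)\preceq R^{-1/2}w(k),\qquad(\partial_i\partial_j\widetilde V)(n,m)\preceq R^{-1/2-\delta}\jb k.
\end{equation}
The first bound in \eqref{diff} follows from \eqref{ladder1} and \eqref{force}; for $k=0$ it is trivial. The second follows from \eqref{ladder2}, in which the bracket is $O(|k|/R)$.

For the third, \eqref{ladder2} gives $\Delta_jP(n,n)=(2n_j+2)^{-1/2}(\partial_j\widetilde V)(n,n+e_j)$. Take one more difference, using \eqref{ladder2} with $F=\partial_j\widetilde V$. By \eqref{force}, the result is $\preceq R^{-2}+R^{-3/2-\delta}$.
\end{proof}

\subsection{Verification of the separation}
Let $R_1,R_2,R_3$ satisfy \eqref{triples} with $R_2$ large. Order the eigenvalues of the two compressions, and let $g$ be the difference between one eigenvalue of $K_{[0,R_1]}$ and one of $K_{[R_2,R_3]}$. By Lemma \ref{Measure}, it suffices to show that $g$ moves monotonically with the parameter.

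\begin{Lemma}\label{SepFreq}
Fix $\omega_1$, an admissible $V$ and $\Lambda>1$. Then H3 holds for almost every $\omega_2$.
\end{Lemma}
\begin{proof}
Use $\tau$ as the parameter, in a compact interval on which $\mu$ is smooth. We have $\partial_\tau A=\diag(|n|)$ and $|\partial_\tau\widetilde V(x)|\le C\jb x$. On the range of $\Pi_{[0,R_3]}$ we have $\|\jb xf\|\le C\sqrt{R_3}\|f\|$. The min-max principle gives, almost everywhere,
\[
-g'\ge R_2-R_1-C\sqrt{R_3}\ge R_2/2.
\]
Lemma \ref{Measure} applies.
\end{proof}

\begin{Lemma}\label{SepCoupling}
In the setting of Theorem \ref{Coupling}, H3 holds with $\Lambda=20/\beta$ for almost every $\lambda$.
\end{Lemma}
\begin{proof}
Write $K=A+\lambda P_0$ with $P_0\ge0$, and let $\lambda$ range in a compact interval. For almost every $\lambda$, the derivative of an ordered eigenvalue $E$ of a compression equals $\jb{f,P_0f}$ for some normalized eigenvector $f$. In both compressions
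\begin{equation}\label{quasi}
\|(A-E)f\|\le C\|P_0f\|\le C\jb{f,P_0f}^{1/2}.
\end{equation}

\emph{The inner compression.} The one-dimensional Hermite functions satisfy, locally uniformly, $h_j(x)=\gamma_j\big(\cos(\sqrt{2j+1}\,x-j\pi/2)+o(1)\big)$ with $\gamma_j\asymp j^{-1/4}$ \cite[\S8.22]{Sze}. As $V_0$ is bounded below by a positive constant on some square, $P_0(n,n)\ge c/R_1$ for $|n|\le R_1$.

Put $\epsilon=\jb{f,P_0f}^{1/2}$. By H1, the numbers $\nu\cdot n$ with $|n|\le R_1$ are $cR_1^{-3/2}$-separated. So \eqref{quasi} shows that $f$ is a multiple of one basis vector plus a remainder of norm at most $CR_1^{3/2}\epsilon$. Either this bound exceeds $\frac12$, or
\[
\epsilon=\|P_0^{1/2}f\|\ge cR_1^{-1/2}-CR_1^{3/2}\epsilon.
\]
In both cases $\jb{f,P_0f}\ge cR_1^{-4}\ge cR_2^{-\beta/5}$.

\emph{The outer compression.} If $|g|<1$, its eigenvalue satisfies $|E|\le R_1+C$. Let $b=R_2^{\beta/8}$, and let $f_1$ be the part of $f$ supported in the strip $|\nu\cdot n-E|\le b$. By \eqref{quasi}, $\|f-f_1\|\le C/b$. For $n$ in the strip, at most $Cb|n|^{1/2+\beta/8}$ sites $m$ of the strip have $|n-m|\le|n|^{1/2+\beta/8}$. For these, $|P_0(n,m)|\le C|n|^{-(1+\beta)/2}$ by Lemma \ref{VerH2}. The other entries are controlled by \eqref{range}. Schur's test gives
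\[
\jb{f,P_0f}\le2\jb{f_1,P_0f_1}+Cb^{-2}\le CR_2^{-\beta/4}.
\]

Hence $g'\ge cR_2^{-\beta/5}-CR_2^{-\beta/4}\ge R_2^{-1}$ almost everywhere on $\{|g|<1\}$, and Lemma \ref{Measure} applies.
\end{proof}

\subsection{Proofs of the main results}
Take $\mu=1$. For almost every $\omega_2$, Lemmas \ref{VerH2} and \ref{SepFreq} give H1, H2, and H3 for all rational $\Lambda>1$. Theorem \ref{Abstract} then yields Theorem \ref{Main}. Using Lemma \ref{SepCoupling} in place of Lemma \ref{SepFreq} yields Theorem \ref{Coupling}.

For Theorem \ref{PUThm} take $\mu=(\omega_1^2-\omega_2^2)^{-1/2}$ and use the linear canonical transformation (cf.\ \cite{PU,Smi})
\begin{alignat*}{2}
x_1&=-\mu(p_v+\omega_2^2q),&\qquad p_1&=\mu(p_q+\omega_1^2v),\\
x_2&=\mu(p_v+\omega_1^2q),&p_2&=\mu(p_q+\omega_2^2v).
\end{alignat*}
It is implemented by a metaplectic operator, which preserves each $\mathcal H^s$. It turns $H_{\rm PU}$ into \eqref{H} with the potential $U(\mu(x_1+x_2))$. Since $U(x_1+x_2)$ is admissible, the same argument applies.

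In Corollary \ref{Moments}, the orbit is almost periodic in $L^2$ by (i) and bounded in every $\mathcal H^s$ by (ii). By interpolation it is almost periodic in every $\mathcal H^s$. The time average of the survival probability is $\sum_E\|1_{\{E\}}(H)\psi\|^4>0$. \qed

\section{Proof of the localization theorem}
\subsection{General strategy}
Fix $0<\kappa\le\delta/100$ and put
\[
\vartheta=1+3\kappa,\qquad W=R^{1/2+\kappa},\qquad L=R^{1/2+\kappa/2},\qquad L'=R^{1/2+3\kappa/4}.
\]
By \eqref{range}, for $|n|\le2R$ the entries $P(n,m)$ with $|n-m|>L$ are negligible, even after summation over $m$ against a fixed power of $\jb m$.

A \emph{tempered solution} at energy $E$ is a sequence with $|\psi(n)|\le\jb n^2$ that solves $(K-E)\psi=0$ entry by entry. We first conjugate $K$, on a box of size $W$, to a nearly diagonal matrix. We then find annuli, which we call barriers, on which all tempered solutions are negligible. These two steps use only H1 and H2. Finally, H3 shows that a solution cannot be large both inside one barrier and between two later ones.

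\subsection{Homological equation}
Given $n_0$, let $B(\varrho)=\{n\in\Z^2:|n-n_0|\le\varrho\}$ and $Q=B(W/2)$. Put $P_Q=1_QP1_Q$ and $d(n)=\nu\cdot n+P(n,n)$.

\begin{Proposition}\label{NormalForm}
Let $R$ be large, $\big||n_0|-R\big|\le W$ and $|\nu\cdot n_0|\le c_0R/2$. Regard $A$ and $P_Q$ as operators on $\ell^2(\Z^2)$. There is an anti-hermitian convolution operator $S$ such that
\[
\me^S(A+P_Q)\me^{-S}=A+\diag P_Q+Y,
\]
where $\|Y\|\le R^2$ and the following hold.
\begin{itemize}
\item[(a)] The parts of $\me^{\pm S}$ with $|n-m|>L'$, and the part of $Y$ with $|n-m|>3L'$, have negligible norm.
\item[(b)] For $n,m\in B(W/4)$,
\begin{equation}\label{Ybound}
Y(n,m)\preceq R^{-1/2+\kappa}\,w(n-m)\,1_{n\ne m}+R^{-1/2-\delta/4}.
\end{equation}
\end{itemize}
\end{Proposition}
\begin{proof}
The bounds \eqref{diff} apply to all $n,m\in B(2W)$. For $0<|k|\le L$ set
\[
T_k=\tfrac12\big(P(n_0+k,n_0)+P(n_0,n_0-k)\big),\qquad S_k=\frac{T_k}{\nu\cdot k},
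\]
and set $T_k=S_k=0$ otherwise. Let $T(n,m)=T_{n-m}$ and $S(n,m)=S_{n-m}$. Then $T$ is hermitian, $S$ is anti-hermitian, and $S$ solves the homological equation $[A,S]=T$. Convolutions commute, so $\me^SA\me^{-S}=A-T$. Therefore
\[
Y=(P_Q-\diag P_Q-T)+X,\qquad X=[\me^S,P_Q]\,\me^{-S},
\]
and $\|Y\|\le R^2$.

\emph{Step 1: the size of $S$.} We claim that
\begin{equation}\label{Sdyadic}
\sum_{N\le|k|<2N}|S_k|\preceq N^{-\delta},\qquad1\le N\le L.
\end{equation}
We have $T_k\preceq w(k)/|k|$. In a narrow sector $|\nu\cdot k|\le c|k|$, both $|k_1|$ and $|k_2|$ are comparable to $|k|$. There $T_k\preceq N^{-1-\delta}$, and we use \eqref{divsum}. Outside the sector $S_k\preceq w(k)N^{-2}$, and $\sum_{|k|<2N}w(k)\le CN^{2-\delta}$. This proves \eqref{Sdyadic}. In particular $\sum|S_k|\preceq1$ and $\sum|k||S_k|\preceq L^{1-\delta}$.

\emph{Step 2: the size of $\me^{\pm S}$.} Let $u^\pm_k$ be the kernel of $\me^{\pm S}$. We show that
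\begin{equation}\label{ubounds}
\sum_k|u_k^\pm|\preceq1,\qquad\sum_k|k||u_k^\pm|\preceq L^{1-\delta},\qquad\sum_{|k|>L'}|u_k^\pm|\text{ is negligible}.
\end{equation}
Fix $\sigma>0$ and split $S=S'+S''$, where $S'$ contains the terms with $|k|\le R^\sigma$. By \eqref{Sdyadic}, $\sum|S''_k|\le1$ for large $R$, so the kernel of $\me^{\pm S''}$ has $\ell^1$ norm at most $\me$. The symbol of $\me^{\pm S'}$ is a function on $\T^2$ of modulus one, and its first two derivatives are $\preceq R^{2\sigma}$. The $\ell^1$ norm of its Fourier coefficients is bounded by a multiple of its $H^2$ norm, hence is $\preceq R^{2\sigma}$. As $\sigma$ is arbitrary, the first bound follows.

The second bound follows from the identity $\nabla\me^{\pm S}=\pm\me^{\pm S}\nabla S$ for the symbols. For the third, only the terms $(\pm S)^j/j!$ with $j>R^{\kappa/4}$ reach $|k|>L'$. Their sum is negligible in $\ell^1$ because $\sum|S_k|\le R^{\kappa/8}$. Together with \eqref{range}, this proves (a).

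\emph{Step 3: the remainder.} Let $n,m\in B(W/4)$ and $k=n-m$. If $0<|k|\le L$, both entries in the definition of $T_k$ are reached from $P(n,m)$ by at most $W$ diagonal steps. Hence $P(n,m)-T_k\preceq Ww(k)/R$. If $|k|>L$, then $P(n,m)$ is negligible. This accounts for the first term of \eqref{Ybound}. Next,
\[
X(n,m)=\sum_{k,l}u_k^+\big(P_Q(n-k,m+l)-P_Q(n,m+l+k)\big)u_l^-.
\]
Up to a negligible error we may restrict to $|k|,|l|\le L'$. All sites then lie in $Q$, and the bracket is a sum of $|k|$ differences, each $\preceq1/R$. By \eqref{ubounds}, $X(n,m)\preceq L^{1-\delta}/R\le R^{-1/2-\delta/4}$.
\end{proof}

\subsection{Barriers}
Call a site $n$ \emph{$E$-resonant} if $|d(n)-E|<|n|^{-1/2-2\kappa}$. Call an integer $R$ \emph{$E$-free} if no $E$-resonant site satisfies $\big||n|-R\big|\le R^{1/2+\kappa}$.

\begin{Lemma}\label{Free}
If $R$ is a large real number and $|E|\le c_0R/4$, then $[R,R^\vartheta]$ contains an $E$-free integer.
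\end{Lemma}
\begin{proof}
Suppose not. Define $\varrho_0=\lceil R\rceil$ and $\varrho_{i+1}=\varrho_i+\lceil3\varrho_i^{1/2+\kappa}\rceil$, as long as these numbers do not exceed $R^\vartheta$. For each $i$ choose a resonant site $n^i$ with $\big||n^i|-\varrho_i\big|\le\varrho_i^{1/2+\kappa}$. All these sites satisfy $|\nu\cdot n^i-E|\le\|P\|+1$. It follows that \eqref{diff} applies near them and that
\[
0<|n^{i+1}-n^i|\le C\varrho_i^{1/2+\kappa}.
\]

We show that three consecutive sites are collinear. Let $k^\pm=n^{i\pm1}-n^i$ and $\nu'_j=\nu_j+\Delta_jP(n^i,n^i)$, so that $|\nu'|\ge\frac12$. By the last bound in \eqref{diff},
\[
|d(n^{i\pm1})-d(n^i)-\nu'\cdot k^\pm|\le C|k^\pm|^2\varrho_i^{-3/2-\delta/2}\le\varrho_i^{-1/2-2\kappa}.
\]
The three sites are resonant, so $|\nu'\cdot k^\pm|\le C\varrho_i^{-1/2-2\kappa}$. Hence the integer $\det(k^+,k^-)$ is $O(\varrho_i^{-\kappa})$, and it must vanish.

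All the $n^i$ therefore lie on one line. Its primitive direction $k$ divides $n^1-n^0$, so $|k|\le CR^{1/2+\kappa}$. The last site minus the first equals $Jk$ for an integer $J$, with $|J||k|\ge R^\vartheta/2$ and $|J||\nu\cdot k|\le C$. By H1,
\[
R^{1+3\kappa}\le C\frac{|k|}{|\nu\cdot k|}\preceq R^{1+2\kappa},
\]
which is false for large $R$.
\end{proof}

\begin{Proposition}\label{Barrier}
Let $R$ be $E$-free and $|E|\le c_0R/4$. Every tempered solution at energy $E$ is negligible on the annulus $\big||n|-R\big|\le W/2$.
\end{Proposition}
\begin{proof}
Let $n_0$ lie in the annulus. The sequence
\[
f=(A+P_Q-E)1_Q\psi=-1_QP(1-1_Q)\psi
\]
is bounded by a fixed power of $R$, and it is negligible on $B(3W/8)$. If $|\nu\cdot n_0-E|\ge W$, then $|\nu\cdot n-E|\ge W/2$ on $Q$. Lemma \ref{Neumann}, applied on $Q\cap\N^2$ with $D=A-E$ and $Y=P_Q$, shows that $\psi(n_0)$ is negligible.

Otherwise Proposition \ref{NormalForm} applies. Put $\phi=\me^S1_Q\psi$ and $D(n)=d(n)-E$. On $Q'=B(W/4)$ we have $(D+Y)\phi=\me^Sf$, which is negligible there. We claim that, for the matrices restricted to $Q'$,
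\begin{equation}\label{HS}
\big\||D|^{-1/2}Y|D|^{-1/2}\big\|_{\rm HS}^2=\sum_{n,m\in Q'}\frac{|Y(n,m)|^2}{|D(n)||D(m)|}\le R^{-\delta/4}.
\end{equation}
Granting this, (a) and Lemma \ref{Neumann} show that $\phi$ is negligible on $B(W/8)$. By (a) again, $\psi(n_0)=(\me^{-S}\phi)(n_0)$ is negligible.

To prove \eqref{HS}, note that for $n,m\in Q'$
\begin{equation}\label{Dlin}
|D(n)|\ge cR^{-1/2-2\kappa},\qquad D(n)-D(m)-\nu\cdot(n-m)\preceq R^{-1/2+\kappa}.
\end{equation}
The first bound holds because $R$ is free, and the second follows from \eqref{diff}. The numbers $z_n=D(n_0)+\nu\cdot(n-n_0)$, $n\in Q'$, are $\gamma$-separated with $\gamma^{-1}\preceq W$. So the number of $n$ with $|z_n|\le R^{-1/2+2\kappa}$ is $\preceq R^{3\kappa}$. For all other $n$ we have $|D(n)|\ge|z_n|/2$, and these contribute $\preceq W$ to the following sum. Thus
\[
\Sigma:=\sum_{n\in Q'}|D(n)|^{-1}\preceq R^{1/2+5\kappa}.
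\]

Let $\mathcal K=\{k:0<|k|\le W,\ \min(|k_1|,|k_2|)\le R^{1/4}\}$. If $n-m\notin\mathcal K$, then \eqref{Ybound} gives $Y(n,m)\preceq R^{-1/2+\kappa-\delta/4}$. The contribution of these pairs to \eqref{HS} is
\[
\preceq R^{-1+2\kappa-\delta/2}\Sigma^2\preceq R^{12\kappa-\delta/2}.
\]
If $k\in\mathcal K$, then either $|k|\le CR^{1/4}$ or $|\nu\cdot k|\ge c|k|$. By \eqref{divsum} we obtain $\sum_{k\in\mathcal K}|\nu\cdot k|^{-1}\preceq R^{1/4}$. In particular, for $n-m=k\in\mathcal K$, \eqref{Dlin} gives $|D(n)-D(m)|\ge|\nu\cdot k|/2$, and so
\[
\frac1{|D(n)||D(m)|}\le\frac2{|\nu\cdot k|}\Big(\frac1{|D(n)|}+\frac1{|D(m)|}\Big).
\]
The contribution of these pairs is $\preceq R^{-1+2\kappa}R^{1/4}\Sigma\preceq R^{-1/4+7\kappa}$. Since $\kappa\le\delta/100$, \eqref{HS} follows.
\end{proof}

\subsection{Decay of tempered solutions}
Put $\Theta=\Lambda\vartheta^3$.

\begin{Lemma}\label{Decay}
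For every $M$ there is an integer $r_0$ with the following property. If $\psi$ is a tempered solution at any energy, $r\ge r_0$ and $\|\Pi_{[0,r]}\psi\|\ge r^{-M}$, then
\[
|\psi(n)|\le|n|^{-M}\qquad\text{for all }|n|\ge r^\Theta.
\]
\end{Lemma}
\begin{proof}
First, $|E|\le4r$. Otherwise $|\nu\cdot n-E|\ge2r$ for $|n|\le2r$. Lemma \ref{Neumann} on that set, with $r$ as the large parameter, would make $\Pi_{[0,r]}\psi$ negligible.

Let $|n|\ge r^\Theta$ and define $R$ by $|n|=R^{\Lambda\vartheta^2}$. Then $R\ge r^\vartheta$, so $|E|\le c_0R/4$. Lemma \ref{Free} provides $E$-free integers
\[
R_1\in[R,R^\vartheta],\qquad R_2\in[R^{\Lambda\vartheta},|n|],\qquad R_3\in[|n|,|n|^\vartheta].
\]
They satisfy \eqref{triples}. For $I=[0,R_1]$ and for $I=[R_2,R_3]$, the vector
\[
(K_I-E)\Pi_I\psi=-\Pi_IP(1-\Pi_I)\psi
\]
is negligible. Indeed, on the barriers around the endpoints $\psi$ is negligible by Proposition \ref{Barrier}. All other sites outside $I$ are so far from $I$ that their total contribution is negligible by \eqref{range}.

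Since $\|\Pi_{[0,R_1]}\psi\|\ge R^{-M}$, the distance from $E$ to the spectrum of $K_{[0,R_1]}$ is negligible. By H3, $\|(K_{[R_2,R_3]}-E)^{-1}\|\le2R_2^{10}$. Hence $\Pi_{[R_2,R_3]}\psi$ is negligible, and so is $\psi(n)$. As $|n|$ is a fixed power of $R$, the claim holds once $r_0$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{Abstract}}
\emph{Pure point spectrum.} Let $\mathfrak m_{nm}$ be the matrix elements of the spectral resolution of $K$, and put $\mathfrak m=\sum\jb n^{-4}\mathfrak m_{nn}$. For $\mathfrak m$-almost every $E$, the densities $\Psi_E(n,m)=\md\mathfrak m_{nm}/\md\mathfrak m$ are bounded by $\jb n^2\jb m^2$, are not all zero, and solve $(K-E)\Psi_E(\cdot,m)=0$. So a nonzero tempered solution exists for $\mathfrak m$-almost every $E$. By Lemma \ref{Decay}, every nonzero tempered solution decays faster than any power, and is therefore an eigenvector. Thus $\mathfrak m$ is carried by the countable set of eigenvalues. Normalized eigenvectors are tempered, so they all lie in every $\ell^2_s$.

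\emph{Sobolev bounds.} Given $s'>\Lambda s$, choose $\kappa$ so small that $s'>\Theta s$, and take $M$ large. Let $(\phi_j)$ be an orthonormal basis of eigenvectors. Let $r_j$ be the least integer $r\ge r_0$ with $\|\Pi_{[0,r]}\phi_j\|\ge r^{-M}$. By Lemma \ref{Decay}, $r_j\le r$ implies $\|\Pi_{[0,r^\Theta]}\phi_j\|^2\ge\frac12$. Taking the trace of this projection gives
\[
\#\{j:r_j\le r\}\le Cr^{2\Theta}.
\]
Suppose that $|n|^{1/\Theta}\ge1+\max\{|m|,r_0\}$. If $r_j\le|n|^{1/\Theta}$, then $|\phi_j(n)|\le|n|^{-M}$. Otherwise $|\phi_j(m)|\le(r_j-1)^{-M}$, by the minimality of $r_j$. Hence, for all $t$,
\[
|\me^{-\mi tK}(n,m)|\le\sum_j|\phi_j(n)||\phi_j(m)|\le C|n|^{2-M}+C\sum_{r>|n|^{1/\Theta}}r^{2\Theta-M}\le C|n|^{-s-4}.
\]
Let $\psi_l$ be the part of $\psi$ supported where $2^l\le\jb m<2^{l+1}$. Use unitarity for $|n|\le C2^{l\Theta}$ and the last bound for larger $n$. This gives
\[
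\|\me^{-\mi tK}\psi_l\|_s\le C2^{l\Theta s/2}\|\psi_l\|_0.
\]
Summing over $l$ by the Cauchy--Schwarz inequality, we get $\|\me^{-\mi tK}\psi\|_s\le C\|\psi\|_{s'}$.

\emph{The spectrum is $\R$.} Let $|n_0|=R\to\infty$ with $\nu\cdot n_0$ bounded, and let $\chi$ be the basis vector at $n_0$. By Proposition \ref{NormalForm},
\[
\|Y\chi\|^2\preceq R^{-1+2\kappa}W^{2-2\delta}+R^{-1-\delta/2}W^2,
\]
which tends to zero. By (a), $\phi=1_Q\me^{-S}\chi$ satisfies $\|\phi\|\to1$ and $\|(K-d(n_0))\phi\|\to0$. So every limit of such numbers $d(n_0)$ belongs to the spectrum. Choose a sequence with $d(n_0)\to d_*$. For each fixed $k\in\Z^2$, \eqref{diff} gives $d(n_0+k)\to d_*+\nu\cdot k$. These limits are dense in $\R$. \qed

\appendix
\section{Proof of Lemma \ref{Classical}}\label{AppA}
Put $\rho=\sqrt R$ and $x=(r_1\cos\theta_1,r_2\cos\theta_2)$. For $c_1$ small we have $r_1\asymp r_2\asymp\rho$. On $\{|x|\le c\rho\}$ the image of $\md\theta$ is at most $C\rho^{-2}\md x$. Hence
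\[
\int_{\T^2}\jb x^{-1-\beta}\md\theta\le C\rho^{-1-\beta}.
\]
This proves the last assertion. It also gives \eqref{C1} and \eqref{C2} for the short range part, provided $\delta\le\beta/2$.

It remains to treat one term $U(y,z)$, where $y,z$ are the two rescaled linear forms. On the torus,
\[
y=\rho(\alpha_1\cos\theta_1+\alpha_2\cos\theta_2).
\]
When $r_1^2:r_2^2=(1-\tau):\tau$, we have $\alpha_1:\alpha_2=l_1\omega_2:l_2\omega_1$. By \eqref{nondeg}, for small $c_1$ the pair $(\alpha_1,\alpha_2)$ stays in a compact set on which, say, $|\alpha_1|>|\alpha_2|$. On this set $\alpha_2$ vanishes either identically or nowhere.

Choose a smooth cutoff $\zeta$, equal to one near $0$, with small support. The region where $\sigma=y/\rho$ lies in $\operatorname{supp}\zeta$ consists of two sheets with coordinates $(\sigma,\theta_2)$, namely
\[
\theta_1=\pm\varphi(\sigma,\theta_2),\qquad\varphi=\arccos\frac{\sigma-\alpha_2\cos\theta_2}{\alpha_1}.
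\]
Here $\varphi$ is real analytic with bounded derivatives. Also $z=b_1y+b_2r_2\cos\theta_2$ with constants $b_1,b_2$. In these coordinates we see that $\int\jb y^{-1}\md\theta\preceq\rho^{-1}$, and the same holds for $z$. Separating $|x|\le c\rho$ from its complement, where $\max(|y|,|z|)\ge c'\rho$, we get
\begin{equation}\label{torus}
\int_{\T^2}\big(\jb y^{-1}+\jb z^{-1}\big)\md\theta\preceq\rho^{-1},\qquad\int_{\T^2}\jb y^{-1}\jb z^{-1}\md\theta\preceq\rho^{-2}.
\end{equation}

A derivative of order $|\alpha|\ge1$ of our term is a linear combination of functions $G=\partial_y^i\partial_z^jU$ with $i+j=|\alpha|$. By symmetry we may assume $i\ge1$. Split $G=G^{\rm in}+G^{\rm out}$, where $G^{\rm in}=\zeta(y/\rho)G$. Then
\begin{equation}\label{inner}
\widehat{G^{\rm in}}(r,k)=\frac1{(2\pi)^2}\sum_\pm\int\zeta(\sigma)\int_\T G(\rho\sigma,z)\,|\partial_\sigma\varphi|\,\me^{-\mi(\pm k_1\varphi+k_2\theta_2)}\,\md\theta_2\,\md\sigma.
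\end{equation}

\emph{Proof of \eqref{C1}.} By \eqref{symbol}, $|G^{\rm out}|+|\nabla_\theta G^{\rm out}|\le C(\rho^{-1}+\jb z^{-1})$. One integration by parts and \eqref{torus} give $\widehat{G^{\rm out}}\preceq\rho^{-1}\jb k^{-1}$.

In \eqref{inner} fix $\sigma$. The function $z$ is monotone in $\theta_2$ on each half circle, and $|\partial_zG|\le C\jb y^{-1}\jb z^{-1}$. So the supremum and the total variation of the amplitude $G|\partial_\sigma\varphi|$ are $\preceq\jb{\rho\sigma}^{-1}$.

If $\alpha_2=0$, the phase is linear in $\theta_2$, and the inner integral is $\preceq\jb{\rho\sigma}^{-1}\jb{k_2}^{-1}$. If $\alpha_2\ne0$, then $\varphi$ is analytic, periodic and non-constant in $\theta_2$. At every point, some $\theta_2$-derivative of order at least two is therefore nonzero. By compactness there are $p\ge2$ and $c>0$ such that $\T$ splits into boundedly many arcs, on each of which $|\partial_{\theta_2}^a\varphi|\ge c$ for one $a\in\{2,\dots,p\}$. We use van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Ste}: if $a\ge2$ and the real phase satisfies $|\Phi^{(a)}|\ge\lambda$ on an interval, then
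\[
\Big|\int\me^{\mi\Phi}f\Big|\le C_a\lambda^{-1/a}\Big(\sup|f|+\int|f'|\Big).
\]
It shows that the inner integral is $\preceq\jb{\rho\sigma}^{-1}\jb{k_1}^{-1/p}$. Integrating in $\sigma$ gives \eqref{C1} for $\delta\le1/p$.

\emph{Proof of \eqref{C2}.} If $i,j\ge1$, then $\widehat G\preceq\rho^{-2}$ by \eqref{torus}. If $i\ge2$ and $j=0$, then $|G^{\rm out}|\le C\rho^{-2}$. For the inner part write $G=\partial_yG_1$. At fixed $\theta_2$,
\[
G=\rho^{-1}\frac{\md}{\md\sigma}G_1-b_1\partial_zG_1,\qquad|G_1|\le C\jb y^{-1},\quad|\partial_zG_1|\le C\jb y^{-1}\jb z^{-1}.
\]
Integrate the first term by parts in \eqref{inner} and use \eqref{torus}. This gives $\widehat{G^{\rm in}}\preceq\rho^{-2}\jb k$, which implies \eqref{C2}. \qed

\section{Auxiliary lemmas}
We write $\Op$ for the Weyl quantization and use three facts from \cite{Fol}. Conjugation by the flow of a quadratic Hamiltonian composes the symbol with the classical flow. The Moyal product with a quadratic symbol terminates at order two. Finally, by the Calder\'on--Vaillancourt theorem, there is $p_0$ such that $\|\Op(f)\|\le C\max_{|\alpha|\le p_0}\|\partial^\alpha f\|_\infty$ for symbols on $\R^4$.

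\begin{Lemma}\label{Quantum}
Let $F$ be bounded on $\R^2$ with all its derivatives, and let $c>0$. For all $n,m\in\N^2$ with $m\ne0$ and all $M$,
\[
|F(n,m)|\le C\sup\big|\widehat{\partial^\alpha F}(r,k')\big|+C_M|m|^{-M}.
\]
The supremum is taken over $|\alpha|\le p_0$, $|k'-(n-m)|\le p_0$ and $\max_j|r_j^2/2-m_j|\le c|m|$.
\end{Lemma}
\begin{proof}
Let $k=n-m$ and $N_j=a_j^*a_j$. Conjugating $F$ by $\me^{\mi(\theta_1N_1+\theta_2N_2)}$ multiplies $F(n,m)$ by $\me^{\mi k\cdot\theta}$. Averaging over $\theta$ gives $F(n,m)=\jb{h_n,\Op(f)h_m}$, where
\[
f(x,\xi)=\frac1{(2\pi)^2}\int_{\T^2}F(x_1\cos\theta_1+\xi_1\sin\theta_1,\,x_2\cos\theta_2+\xi_2\sin\theta_2)\me^{-\mi k\cdot\theta}\,\md\theta.
\]
A derivative of $f$ of order at most $p_0$ is bounded by a fixed sum of terms $|\widehat{\partial^\alpha F}(r,k')|$, with $\alpha,k'$ as in the statement and $r_j^2=x_j^2+\xi_j^2$.

Put $I_j=r_j^2/2$. Let $\chi$ be a smooth function of $(I-m)/|m|$ that is supported in $\max_j|I_j-m_j|\le c|m|$ and equals one on the set of half that size. The Calder\'on--Vaillancourt theorem bounds $\Op(\chi f)$ by the first term.

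Now let $g=(1-\chi)f$, and let $q_j=I_j-m_j-\frac12$ be the symbol of $N_j-m_j$. For large $|m|$ we have $|q|\ge c'(|m|+|I|)$ on $\operatorname{supp}g$. Write $g=\sum_jg_jq_j$ with $g_j=gq_j/|q|^2$. All derivatives of $g_j$ are $O((|m|+|I|)^{-1})$. The symbol of $\Op(g_j)(N_j-m_j)$ differs from $g_jq_j$ by a multiple of $\{g_j,q_j\}$ and by second derivatives of $g_j$. Since $(N_j-m_j)h_m=0$, we obtain
\[
\Op(g)h_m=|m|^{-1/2}\Op(\tilde g)h_m,
\]
where $\operatorname{supp}\tilde g\subset\operatorname{supp}g$ and all derivatives of $\tilde g$ are bounded uniformly in $m$ and $k$. Repeating this $2M$ times gives the second term.
\end{proof}

\begin{Lemma}\label{Neumann}
Let $B(\varrho)$ be the ball of radius $\varrho\le2R$ about $n_0$ in $\N^2$, and let $\sigma>0$ be fixed. Suppose that $(D+Y)\phi=f$ on $B(\varrho)$, where $D$ is diagonal and $|D|\ge R^{-1}$. Assume that
\begin{itemize}
\item[(i)] $\|Y\|$, $\|\phi\|$ and $\|f\|$ are bounded by a fixed power of $R$;
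\item[(ii)] $Y(n,m)$ is negligible for $|n-m|\ge\varrho R^{-\sigma}$, and $f$ is negligible on $B(3\varrho/4)$;
\item[(iii)] $\||D|^{-1/2}Y|D|^{-1/2}\|\le R^{-\sigma}$.
\end{itemize}
Then $\phi$ is negligible on $B(\varrho/2)$.
\end{Lemma}
\begin{proof}
Let $Z=-D^{-1}Y$. For every $J$ we have $\phi=Z^J\phi+\sum_{j<J}Z^jD^{-1}f$. By (iii), $\|Z^J\|\le R^{1-\sigma(J-1)}\|Y\|$. For fixed $j$, the entries of $Z^j$ with $|n-m|\ge\varrho/4$ are negligible. So $Z^jD^{-1}f$ is negligible on $B(\varrho/2)$. As $J$ is arbitrary, the lemma follows.
\end{proof}

\begin{Lemma}\label{Measure}
Let the compressions of $K$ depend in a $C^1$ way on a parameter in a compact interval. Suppose there is a sign $\pm$ such that the following holds for all large $R_2$ and all $R_1,R_3$ as in \eqref{triples}. Every difference $g$ between an ordered eigenvalue of $K_{[0,R_1]}$ and one of $K_{[R_2,R_3]}$ satisfies $\pm g'\ge R_2^{-1}$ almost everywhere on $\{|g|<1\}$. Then H3 holds for almost every value of the parameter.
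\end{Lemma}
\begin{proof}
The function $g$ is Lipschitz, and its truncation to $[-1,1]$ is monotone. Hence $\{|g|\le R_2^{-10}\}$ has measure at most $2R_2^{-9}$. For given $R_2$ there are at most $R_2^{5/2}$ pairs $(R_1,R_3)$. For each of them there are at most $CR_1^2R_3^2\le CR_2^5$ pairs of eigenvalues. The total excluded measure is at most $CR_2^{-3/2}$, which is summable over $R_2$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\end{document}
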